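# Optimal Online Bin Packing with Short Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions make online bin packing nearly optimal when the bin capacity $k$ is so small that the frequency of every item size can be predicted. We study the opposite situation, in which the whole prediction is shorter than one item size, and show that it is governed by a single constant $\rho^*$. We give a deterministic algorithm with competitive ratio $\rho^*+\epsilon$ that reads $O(\log\log k)$ bits, whatever the number of items. No algorithm with $o(\log k)$ bits of any kind, even a randomized one, has ratio below $\rho^*$. The constant is computable, and $1.2079<\rho^*\le 1.22$. It is also the optimal ratio with sublinear advice for inputs whose sizes have polynomially many bits. The best published bounds for that problem were $1.1715$ and $1.47012$.

## 1 Introduction

Bin packing asks for a partition of items of given sizes into as few bins of a common capacity as possible. In the *online* version, each item must be placed before the next one is seen. An algorithm is measured by its *asymptotic competitive ratio*, the worst-case ratio of its cost to the offline optimum on inputs with a large optimum.

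An online algorithm may also receive a *prediction* about its input. Its ratio with a correct prediction is its *consistency*, and its ratio with an arbitrary one is its *robustness* [15]. Angelopoulos, Kamali and Shadkami [3] considered integer sizes in $[1,k]$ for constant $k$. They showed that predicting the $k$ size frequencies gives consistency $1+\epsilon$. They motivate the restriction on $k$ by a theorem of Mikkelsen [17]: for unrestricted sizes, no prediction of sublinear length gives a ratio below $4-2\sqrt2\approx1.172$.

This leaves open how much a prediction can help when the sizes are too fine for it to name them. We answer this question for all kinds of prediction at once.

### 1.1 Contribution

**Theorem 1.** *There is a computable constant $\rho^*$, with $1.2079<\rho^*\le1.22$, such that for every $\epsilon>0$ there are $c_1,c_2>0$ for which the following hold for all large $k$.*

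*(a) A deterministic algorithm with a prediction of $c_1\log\log k$ bits uses at most $(\rho^*+\epsilon)\mathrm{OPT}+O_\epsilon(1)$ bins.*

*(b) Every randomized algorithm with a prediction of $c_2\log k$ bits has consistency at least $\rho^*-\epsilon$.*

The best consistency is thus constant over an exponentially wide range of prediction lengths. It drops to $1+\epsilon$ at $\Theta(\log k)$ bits (Section 6).

Our algorithm, PlanPacking (Section 3), describes size thresholds relative to items it has already seen. An arriving item may lie on either side of a threshold, and the algorithm learns which only after placing it. It therefore fills each bin according to a decision tree, and a linear program chooses the trees. To prove optimality (Section 4), we turn any input on which this program is expensive into a distribution that is hard for all short predictions. The numerical bounds (Section 5) come from a charging argument in the dual program, and from a construction that nests one guessing game inside another.

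The result has limits. We have no closed form for $\rho^*$. The upper bound needs a bound on the precision of the sizes, although a very weak one. The dependence on $\epsilon$ is far from practical. The prediction depends on the order of the items, and we do not claim that it is learnable.

### 1.2 Related Work

Without predictions, the best deterministic ratio is at least $1.54278$ [5] and at most $1.57822$ [4, 16].

Boyar et al. [7] initiated the study of bin packing with advice. On inputs of $n$ items they obtained ratio $3/2$ with $O(\log n)$ bits and a lower bound of $9/8$ for $o(n)$ bits. They conjectured that sublinear advice can beat $4/3$. Angelopoulos et al. [2] improved these bounds to $1.47012$, with constant advice, and $7/6$. Mikkelsen [17] raised the lower bound to $4-2\sqrt2$. Linear advice gives ratio $1+\epsilon$ [18], and untrusted advice is studied in [1].

We use several known ideas.

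- Linear grouping is from [10], and our linear program extends the configuration program of [11].
- Floating-point advice was used for bin covering in [8].
- Hiding a threshold by binary search is the basis of the lower bounds in [7, 2, 17]; see also [6].
- Martingale bounds for advice appear in [17], and weight-based lower bounds in [5].
- Schemes that approximate an optimal competitive ratio were introduced in [12], and studied for bin packing without predictions in [9].

The analysis in Section 5 resembles the classical weighting technique [13, 14], except that the weights depend on the input.

## 2 Model and Predictions

The input is a sequence of $n$ integers in $[1,k]$, and the bin capacity is $k$. We divide by $k$, so that bins have capacity 1. We write $\mathrm{OPT}$ for the optimal number of bins.

A prediction is a string of $b$ bits, given before the first item. The algorithm does not know $n$. It has consistency at most $R$ if every input has a prediction for which the expected cost is at most $R\cdot\mathrm{OPT}+o(\mathrm{OPT})$.

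Fix a power of $1/2$, say $\alpha\le1/16$, and put
$$K=\alpha^{-2},\qquad m=K^2/\alpha,\qquad s=m^6.$$
Three further powers of two, $C\ge4K$, $M\ge m^6$ and $G$, are chosen sufficiently large in this order. They depend only on $\alpha$. The notation $O(\cdot)$ hides absolute constants unless we say otherwise.

## 3 Plan Packing

**Preprocessing.** Items smaller than $1/K$ are packed by NextFit into containers of size $\alpha$. A container is treated as an item that arrives when it is opened. All containers but one are filled to a fraction of at least $1-\alpha$.

Remove the tiny items from an optimal packing and add the containers by FirstFit. Either no bin is opened, or all bins but one have load above $1-\alpha$. So the optimum grows to at most $(1+O(\alpha))\mathrm{OPT}+2$. All sizes are now at least $1/K$ and are multiples of $\alpha/k$.

Let $N$ be the least power of two that is at least the length of the new sequence. The prediction gives $\log N$ modulo $\log m$. For each power of two $N'$ consistent with this, the algorithm serves the items with index in $(N'/m,N']$ by a fresh execution of the procedure below, acting as if $N=N'$. Whenever an instruction is meaningless or would overflow a bin, the item is packed alone.

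The executions before the last cost at most $N/m$. From now on we consider only the last one. It has between $N/3$ and $N$ items, so $KN/m=O(\alpha)\mathrm{OPT}$. We may assume that $N$ is large in terms of $\alpha$.

**Classes.** Let $\theta_1<\theta_2<\cdots$ be the distinct values among the largest size and the sizes of rank $N/m,2N/m,\dots$. There are at most $m$ of these *thresholds*. Class $i$ consists of the items with size in $(\theta_{i-1},\theta_i]$, where $\theta_0=0$.

Round each item up to its threshold. Apart from the largest $N/m$, each rounded item is at most the item $N/m$ ranks above it. Hence there is a *rounded packing* with $P\le\mathrm{OPT}+N/m$ bins. The algorithm is not told the thresholds.

**Blocks.** Cut the sequence into at most $M$ *phases* of $N/M$ items, the last possibly shorter. Each phase produces some *marks*, defined below. Let $V_t$ be the set of numbers
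$$\Big(c_0+\sum_a c_a\,a\Big)\Big/j,$$
where $a$ ranges over the marks of the phases before $t$, the coefficients are integers with $|c_0|+\sum|c_a|\le C$, and $1\le j\le C$ is an integer. Put $\delta_i(t)=\mathrm{dist}(\theta_i,V_t)$. This is non-increasing in $t$.

The *cells* of phase $t$ are the points of $V_t\cap(0,1]$ and the maximal half-open dyadic intervals $I\subset(0,1]$ with $\mathrm{dist}(I,V_t)\ge C|I|$. They partition $(0,1]$. The *regions* are the cells that contain a threshold and the gaps left by those cells. There are at most $2m+1$ regions.

Cut the items of one phase and one region, in order of arrival, into *blocks* of $n_0=N/(Mm^2)$ items. These blocks form a *family*. The fewer than $n_0$ *leftover* items are packed alone. The marks of a block are its sizes of rank $n_0/m^2,2n_0/m^2,\dots,n_0$.

The class of a block $g$ is the lowest class that occurs in its family. The block is *mixed* if another class occurs in the family, and *pure* otherwise. Sort the block by size. Its items up to the last mark that lies in the class of $g$ are *low*, and the others are *high*. We write

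- $p_g$ for the fraction of low items in $g$;
- $h_g$ for the largest size in the family of $g$;
- $\ell_g$ for the largest low size in $g$, with $\ell_g=h_g$ if $p_g=0$.

Both $\ell_g$ and $h_g$ are marks. A high item is *misfiled* if it is not in the same class as $h_g$.

**Plans.** A *plan* is a rooted tree that prescribes how to fill one bin. Each node names a block and takes one item from it. An *untested* node has at most one child. A *tested* node with block $g$ has a low branch and a high branch, taken with probabilities $p_g$ and $1-p_g$. Either branch may be empty, and branches of probability zero are omitted. There are two requirements.

1. Every block named below a tested node starts after the tested block ends.
2. The sizes on each path sum to at most 1. A tested node counts as $\ell_g$ on its low branch, and in all other cases a node counts as $h_g$.

**Example.** Suppose that the low items of $g$ are slightly below $0.4$ and the high ones slightly above. A plan may test $g$. It then adds a later item of size $0.6$ on the low branch, and a later item of size about $0.4$ on the high branch.

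Let $a_{\pi,g}$ be the expected number of items that plan $\pi$ takes from $g$, and define
$$\mathrm{LP}=\min\Big\{\sum_\pi y_\pi:\ y\ge0,\ \sum_\pi a_{\pi,g}y_\pi\ge n_0\text{ for all }g\Big\}.$$
There is an optimal $y$ that meets all constraints with equality. Indeed, a node can be deleted from any fraction of a plan. If the node is tested, we replace it by its low branch or its high branch, in proportions $p_g$ and $1-p_g$.

**The algorithm.** Each block is cut into $G$ equal runs of consecutive items. The prediction assigns each run to a node, in some plan, that names its block.

Each node has a list of bins. The nodes of a plan that have no tested ancestor share one unbounded list of fresh bins. For any other node $v$, let $u$ be its nearest tested ancestor. The list of $v$ consists of the bins that received a low item at $u$, or of those that received a high item, according to the branch that contains $v$.

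PlanPacking puts the $j$-th item assigned to a node into the $j$-th bin of its list. If the list is too short, it packs the item alone. The contents of each bin lie on one path of a plan, so the packing is feasible.

### 3.1 Analysis of PlanPacking

**Lemma 2.** *At most $O(N/m)$ items are leftover or misfiled. If $g$ is a mixed block of class $i$ in phase $t$, then $\theta_i,\ell_g,h_g$ lie in one cell that is not a point, and*
$$\delta_i(t+1)\le h_g-\theta_i\le\delta_i(t)/C,\qquad \theta_i-\ell_g\ge\delta_i(t+1)\ \text{ if }p_g>0.\tag{1}$$

*Proof.* The region of a mixed block contains an item of size at most $\theta_i$ and an item above $\theta_i$. It is therefore a cell $I$ that contains $\theta_i$ and is not a point. So $C|I|\le\delta_i(t)$. Since $\ell_g,h_g\in V_{t+1}$, we get (1).

There are at most $M(2m+1)n_0\le3N/m$ leftover items. Each block has fewer than $n_0/m^2$ high items of its own class. Any other misfiled item belongs to a class $j$ strictly between two classes of its family.

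Consider the last phase in which this happens for $j$. The interval $(\theta_{j-1},\theta_j]$ lies inside a cell, so it contains no earlier mark. Each block of an earlier phase therefore has fewer than $n_0/m^2$ items of class $j$. Thus class $j$ contributes at most $N/m^2+N/M$ items. Now sum over $j$. ∎

**Lemma 3.** *With a prediction of $O_\alpha(\log\log k)$ bits, PlanPacking uses at most $\mathrm{LP}+O(N/m)$ bins.*

*Proof.* The algorithm computes $V_t$, which has $O_\alpha(1)$ points. If $\theta_i\in V_t$, the prediction names that point. Otherwise $\delta_i(t)\ge\alpha/(kC)$. By maximality, the cell $I$ of $\theta_i$ satisfies $\delta_i(t)\le(2C+2)|I|$. So $I$ is specified by a point of $V_t$, the integer $\log(1/|I|)=O_\alpha(\log k)$, and one of $O(C)$ offsets.

The numbers of blocks, the values $p_g$, the plans and the assignment of runs take $O_\alpha(1)$ bits. The algorithm then knows the block of each arriving item. It identifies the low items of a block as soon as the block ends.

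It remains to choose the assignment. The *target* of a node of $\pi$ is $y_\pi$ times the probability of reaching it. The targets of the nodes that name $g$ sum to $n_0$. Assign the runs of $g$ independently, with probabilities proportional to the targets.

At each node, the number of items has its target as mean, and the number of low items has $p_g$ times the target as mean. Both have standard deviation at most $n_0/\sqrt G$. If all these numbers equalled their means, the plans would use $\mathrm{LP}$ bins and no list would be too short. The extra cost is at most the total deviation times a constant independent of $G$. For large $G$ its expectation is at most $N/m$, so some assignment achieves this. ∎

Call weights $w_g\ge0$ *feasible* if every plan collects expected weight at most 1. In particular $w_g\le1$. By duality, $\mathrm{LP}=n_0\sum_gw_g$ for some feasible $w$. We fix such a $w$.

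**Time complexity of PlanPacking.** Apart from sorting the blocks, the algorithm performs $O_\alpha(1)$ arithmetic operations per item. The prediction is computable from the input in polynomial time, since the linear program and the number of assignments have constant size.

## 4 Optimality of Plan Packing

Both of our lower bounds use the following lemma.

**Lemma 4.** *Consider a random sequence of $L$ items with fixed weights $w_i\in[0,1]$ and independent labels in $\{\text{low},\text{high}\}$. Suppose that the size of each item is determined by the earlier labels, exceeds $1/(K+1)$, and is a multiple of $1/k_0$. Here $K$ may be any positive integer.*

*Suppose that a function $F$, from multisets of labelled items to $[0,K]$, satisfies the following.*

- *$F(\emptyset)\le1$, and $F(S)\ge w(S)$ whenever $S$ fits in a bin.*
- *If $S'$ fits in a bin and is obtained from $S$ by adding copies of one later item $i$, then $\mathbb E\,F(S')\le F(S)$, the expectation being over the label of $i$.*

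*Repeat every item $Q$ times, and round the sizes down to multiples of $1/k$, where $k>(K+1)k_0$. Then every randomized algorithm with $b$ prediction bits has expected cost at least $Q\big(\sum_iw_i-K\sqrt{2Lb}\big)$.*

*Proof.* The rounding changes the total of at most $K+1$ items by less than $1/k_0$. So it does not change which multisets fit.

Fix the random bits and the prediction. The placement of the copies of item $i$ is then determined by the earlier labels. Let $X_i$ be the sum of $F(S')-\mathbb E F(S')$ over the bins that receive a copy. These are martingale differences with $|X_i|\le QK$. Tracking the sum of $F$ over the open bins gives
$$Q\sum_iw_i\le\text{cost}+\sum_iX_i.$$
By Hoeffding's lemma, $\mathbb E\exp(\lambda\sum X_i)\le\exp(\lambda^2LQ^2K^2/2)$ for all $\lambda$. Hence the expected maximum of $\sum X_i$ over the $2^b$ predictions is at most $QK\sqrt{2Lb}$. ∎

### 4.1 Templates

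A *template* is a finite description of a hard distribution. It has at most $m$ classes and a list of $s$ *kinds* in time order. Each kind $a$ has a class $i(a)$ and a weight $w_a\in\{0,1/m,\dots,1\}$, and is pure or mixed. A mixed kind also has an upper class $j(a)$ and a probability $p_a\in\{0,1/m^2,\dots,1\}$. The mixed kinds carry a second linear order, from *coarser* to *finer*.

There is a variable $\varphi_i$ for each class and a variable $\varphi_a$ for each pure kind. For a mixed kind, $\varphi_a$ stands for $\varphi_{i(a)}$. A *form* is a difference of two variables, or a sum of at most $K$ variables (with repetition) minus 1. The template gives each form a sign in $\{-,0,+\}$. For each mixed kind $x$, it also declares some forms *fine for $x$*.

A *$\Lambda$-solution* consists of values of the variables that give every form its sign, and of numbers $0<\lambda_x\le1/\Lambda$ for the mixed kinds, such that
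$$|f|\le\lambda_x\ \text{ if $f$ is fine for }x,\qquad|f|\ge\Lambda\lambda_x\ \text{ otherwise},\qquad\Lambda\lambda_y\le\lambda_x\ \text{ if $y$ is finer than }x.$$

Take a multiset of at most $K$ kinds, with one label for each mixed kind in it. Let $f$ be the sum of its variables minus 1. If $f$ is fine for its coarsest mixed kind, the multiset is *admissible* when that kind is low. In all other cases it is admissible when the sign of $f$ is not $+$.

The template is *valid* if three conditions hold.

**(T1)** It has a $\Lambda$-solution for every $\Lambda\ge1$. The signs say that all variables lie in $[1/K,1]$ and that $\varphi_a\le\varphi_{i(a)}$. For mixed $x$, the form $\varphi_{j(x)}-\varphi_{i(x)}$ is positive and not fine for $x$.

**(T2)** For each mixed $x$ there is a rational direction $v^x$ that increases $\varphi_x$ at rate 1. It leaves unchanged every form that is fine for $x$. It also leaves unchanged $\varphi_a$ for every earlier kind $a$ that is pure or finer than $x$.

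**(T3)** The following game has value at most 1. A player takes copies of kinds one at a time, in time order, and collects their weights. After taking the first copy of a mixed kind $x$, the player learns its label, which is low with probability $p_x$. The multiset held must stay admissible with probability one.

A pure kind *demands* one item of class $i(a)$. A mixed kind demands $p_a$ items of class $i(a)$ and $1-p_a$ items of class $j(a)$. Let $\Pi$ be the fractional number of bins needed to cover the total demand, where a bin is a multiset of classes whose form is not positive. The *value* of the template is $\sum_aw_a/\Pi$.

There are finitely many templates for each $\alpha$. Let $R_\alpha$ be the largest value of a valid one, and define
$$\rho^*=\sup_\alpha R_\alpha.$$

### 4.2 Analysis of Templates

**Lemma 5.** *If a valid template has value $R$, then for every $\epsilon>0$ there is $c>0$ such that, for all large $k$, every algorithm with $c\log k$ bits has consistency at least $R-\epsilon$.*

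*Proof.* In this proof the constants depend on the template. Fix a large integer $\Gamma$, let $J$ tend to infinity, and put $\Lambda=\Gamma^{J+1}$. Since the signs are prescribed, the $\Lambda$-solutions are defined by a constant number of linear constraints. So there is a rational solution $(\varphi^0,\lambda)$ with $O(J\log\Gamma)$ bits.

Present $J$ items of each kind, in time order. The $j$-th item of a mixed kind $x$ is low with probability $p_x$. Its *step* is $\varepsilon=\lambda_x\Gamma^{J+1-j}$. Its *shift* is $\varepsilon v^x$ if it is low, and $-\varepsilon v^x$ if it is high. Let $\varphi$ be $\varphi^0$ plus all shifts.

An item of a pure kind $a$ has size $\varphi_a$. The size of an item of a mixed kind $x$ is the coordinate $\varphi_x$ of the point obtained by adding to $\varphi^0$ all shifts of larger step. By (T2), every size depends only on earlier labels.

Distinct steps differ by a factor of at least $\Gamma$, and all are at most $1/\Gamma$. So a mixed item has size $\varphi_x\mp\varepsilon(1+O(1/\Gamma))$, with the minus sign if it is low. In particular all sizes exceed $1/(K+1)$.

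Consider a form $f$.

- If $f$ is fine for $x$, it is fine for all coarser kinds. Only shifts of finer kinds can change it, so $f(\varphi)=O(\lambda_x)$. If it is fine for all mixed kinds, it does not change.
- Suppose that $f$ is not fine for $x$, and let $y$ be the coarsest kind for which it is not fine. Then $|f(\varphi^0)|$ is at least $\Gamma$ times every step of $y$ and of finer kinds. So $f(\varphi)=f(\varphi^0)(1+O(1/\Gamma))$, and this dominates all steps of $x$.

Thus every form keeps its sign at $\varphi$.

Now take a multiset of items that fits in a bin, with form $f$. Give each mixed kind the label of its first item in the multiset. The total size minus 1 is $f(\varphi)$ plus the deviations of the mixed items. The sum of these deviations is dominated by the first item of the coarsest mixed kind $x$. If $f$ is fine for $x$, this item also dominates $f(\varphi)$, so it must be low. Otherwise $f(\varphi)$ dominates, or there are no deviations, so $f$ is not positive. Hence the multiset is admissible.

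We may therefore apply Lemma 4, with $F(S)$ the value of the game in (T3) when it is continued from $S$.

By (T1) and the estimates above, each item has size at most $\varphi_i$ for the class $i$ that it demands. So the expected optimum of the repeated input is at most $Q(\Pi J+O(\sqrt J))$. The expected cost of the algorithm is at least $Q(J\sum_aw_a-O(\sqrt{Jb}))$. We can take $J=\Theta(\log k)$. Now choose $c$ small and let $Q$ tend to infinity. ∎

Since NextFit is 2-competitive, Lemma 5 gives $\rho^*\le2$.

**Lemma 6.** $\mathrm{LP}\le(R_\alpha+O(\alpha))\,\mathrm{OPT}$.

*Proof.* We build a template from a random sample of blocks.

The *color* of a mixed block $g$ is its class together with $\lfloor mw_g\rfloor$. Let $g$ have class $i$ and phase $t$. Its *twin* is a mixed block of the same color in the first later phase $t^+$ that has one. The *span* of $g$ is $[t,t^+]$, and its *range* is the open interval $(\delta_i(t^++1),\delta_i(t))$. The span of a pure block is its phase. By (1),
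$$\delta_i(t^++1)\le\delta_i(t+1)/C\le\delta_i(t)/C^2,\qquad\delta_i(t+1)>0.\tag{2}$$

Sample $s$ blocks independently and uniformly. They become the kinds, ordered by phase, with weights $\lfloor mw_g\rfloor/m$. The upper class of a mixed block is the class of $h_g$. Evaluate the forms at $\varphi_i=\theta_i$ and, for pure $a$, at $\varphi_a=h_a$.

A phase contains at most a fraction $4/M$ of the blocks. For each color, only the blocks of one phase lack a twin. Also, for each color, a given number lies in the spans of blocks from at most two phases, and likewise for ranges. If two open intervals meet, one contains the points just left of the right end of the other. So for large $M$, with probability at least $3/4$:

- all sampled mixed blocks have twins;
- the sampled spans are disjoint, and so are the sampled ranges;
- no sampled range contains $|f|$ for any form $f$.

For the last event, note that when one sample is mixed, the values of the forms are determined by the other samples.

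By Chebyshev's inequality, with probability at least $3/4$, the average weight and the average demand for each class are within $1/m^2$ of their means. Fix a sample with all these properties.

A kind is coarser if its range is higher. A form is fine for $x$ if $|f|$ is at most the lower end of the range of $x$. Signs are those of the actual values. Below, $x$ is a mixed kind of class $i$ and phase $t$, with $\delta=\delta_i(t)$ and $\delta'=\delta_i(t+1)$.

*Condition (T1).* By (2), the choice $\lambda_x=\delta/C$ gives a $C$-solution. There are finitely many templates. So we can choose $C$ so large that every template with a $C$-solution has a $\Lambda$-solution for all $\Lambda$. Moreover $\theta_{j(x)}-\theta_i\ge h_x-\theta_i\ge\delta'$, so this form is positive and not fine for $x$. The other sign conditions are immediate.

*Condition (T2).* Suppose that $v^x$ does not exist. By linear algebra there is an identity
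$$D\varphi_i=c_0+\sum_fc_ff+\sum_ac_a\varphi_a,$$
where $f$ ranges over the forms fine for $x$, and $a$ over the earlier kinds that are pure or finer. The coefficients are integers and $D\ge1$. The sum of their absolute values is at most some $C_0$ that depends only on $K,m,s$.

We have $|f|\le\delta/C^2$ and $|\varphi_a-h_a|\le\delta/C^2$. If $C>C_0$, then $\theta_i$ is at distance less than $\delta$ from $(c_0+\sum c_ah_a)/D\in V_t$. This contradicts the definition of $\delta$.

*Condition (T3).* Turn a strategy into a plan. The first copy of a mixed kind becomes a tested node of that block. Further copies become untested nodes of its twin. Copies of pure kinds become untested nodes. No weight decreases. The first requirement on plans holds because the spans are disjoint.

For the second requirement, consider a path with form $f$. If it has no mixed kind, its size is $1+f\le1$. Otherwise let $x$ be its coarsest mixed kind. By (1), the tested node of $x$ exceeds its threshold by at most $\delta/C$. Every other mixed node exceeds its threshold by at most $\delta'/C$.

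- If $f$ is not fine for $x$, then $f\le-\delta$. The size is at most $1-\delta+K\delta/C\le1$.
- If $f$ is fine for $x$, then $x$ is low. The size is at most $1+\delta'/C-\delta'+K\delta'/C\le1$.

So (T3) follows from the feasibility of $w$.

*The value.* Let $n'\le N$ be the number of items in blocks. Then $\frac{n'}s\sum_aw_a\ge\mathrm{LP}-O(N/m)$. If all blocks were used as kinds, every item that is not misfiled would demand its own class. The rounded packing and Lemma 2 therefore give $\frac{n'}s\Pi\le P+O(N/m)$. The lemma follows from $\sum_aw_a\le R_\alpha\Pi$. ∎

**Theorem 7.** *Parts (a) and (b) of Theorem 1 hold, and $\rho^*$ is computable.*

*Proof.* Lemma 5 gives (b). By Lemmas 3 and 6, PlanPacking has consistency at most $R_\alpha+O(\alpha)$, which gives (a). Comparing this with (b) yields $R_\alpha\le\rho^*\le R_\alpha+O(\alpha)$.

It remains to compute $R_\alpha$ by enumerating the templates. Condition (T1) is a first-order sentence about the reals, so it is decidable by Tarski's theorem [19]. Condition (T2) is a linear system, and (T3) is decided by backward induction. Finally, $\Pi$ is the value of a linear program. ∎

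## 5 Bounds on the Optimal Consistency

### 5.1 The Upper Bound

**Theorem 8.** $\rho^*\le1.22$.

We first adjust the dual weights. Replace $w_g$ by the minimum of $w_g$ and the largest weight of a later block in its family. For the last block of a family, use 0. The losses in a family telescope to at most 1, so now
$$\mathrm{LP}\le n_0\sum_gw_g+O(N/m).$$

For a multiset $S$ of blocks, $h(S)$ and $w(S)$ denote sums. Call $S$ *safe* if $h(S)\le1$. Say that $S$ *follows* $x$ if each of its members is $x$ itself or belongs to a later phase.

A *simple plan of capacity $c$* has one of two forms.

- It is a multiset $D$ with $h(D)\le c$. Its weight is $w(D)$.
- It is a tuple $(D,x,U,U')$ in which $U$ and $U'$ follow $x$, with $h(D)+\ell_x+h(U)\le c$ and $h(D)+h_x+h(U')\le c$. Its weight is $w(D)+w_x+p_xw(U)+(1-p_x)w(U')$.

Every simple plan of capacity 1 has weight at most 1. To see this, replace the copies of $x$ in $U$ and $U'$ by the later block of its family that was originally heaviest, or delete them if there is none. The result is a plan whose original weight is at least as large.

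A multiset $B$ of blocks from distinct phases is *regular* if it is safe or has a *pivot*. A pivot is a member $x$ with $p_x>0$ such that, for $\Delta=h_x-\ell_x$,
$$1<h(B)\le1+\Delta,\qquad\Delta\le\frac1{4K},\qquad\Big|h_x-\frac{c_0+\sum c_ah_a}j\Big|\ge4\Delta.\tag{3}$$
Here $a$ ranges over the members earlier than $x$. The last inequality is required for all integers with $|c_0|+\sum|c_a|\le K$ and $1\le j\le K$. Put $r_g=(1-p_g)/p_g$.

**Lemma 9.** *There are surcharges $\tau_g\in[0,1]$ such that every regular $B$ satisfies*
$$w(B)+\sum_{g\in B,\,g\ne x}\tau_g-r_x\tau_x\le1.22.$$
*If $B$ is safe, the sum is over all members and the last term is absent.*

*Proof of Theorem 8.* Charge $w_g+\tau_g$ to each high item of $g$, and $w_g-r_g\tau_g$ to each low item. Leftover items are charged nothing. The charges in $g$ total at least $n_0w_g$.

In the rounded packing, replace each item by an independent uniform item of its class. Every item then appears once in expectation. To an item of class $i$ and phase $t$ associate the open interval $(\delta_i(t+1),\delta_i(t))$. Call a bin *bad* in either of two cases.

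- It contains an item that is leftover, is misfiled, or belongs to a class with fewer than $N/m^2$ items.
- Two of its items have the same phase or have intersecting intervals.

In expectation, $O(N/m)$ bins are bad for the first reason. Within a class, the intervals of different phases are disjoint. A phase holds at most a fraction $m^2/M$ of a class with at least $N/m^2$ items. So two given items from such classes make a bin bad for the second reason with probability at most $3m^2/M$. Each bin has charge at most $2K$. Hence the bad bins have expected total charge $O(\alpha)\mathrm{OPT}$.

Let $B$ be the multiset of blocks of a bin that is not bad, and suppose that $h(B)>1$. Only a low item of a mixed block can have $h_g$ above its own threshold. Among such items, take the one with the highest interval. Let it have block $x$, class $i$ and phase $t$.

By (1), $\ell_x\le\theta_i-\delta_i(t+1)$. Every other $h_g$ exceeds the threshold of its item by at most $\delta_i(t+1)/C$. The thresholds in the bin sum to at most 1, so $h(B)-\Delta\le1$. The rest of (3) holds because $\ell_x$ and $h_x$ lie in one cell of phase $t$.

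Thus $B$ is regular, and its charge is at most $1.22$ by Lemma 9. It follows that $\mathrm{LP}\le(1.22+O(\alpha))\mathrm{OPT}$. Now apply Lemma 3 and Theorem 1(b). ∎

### 5.2 Proof of Lemma 9

Put $\gamma=0.22$ and $e=w(B)-1$. Let $\Sigma$ be the total surcharge of the members other than the pivot. We must show
$$e+\Sigma-r_x\tau_x\le\gamma.$$
The *full charge* of a block is $w_g+\tau_g$. It is enough that the full charges sum to at most $1.22$.

The size of a block means $h_g$. A block is *small*, *medium*, *big* or *huge* if its size lies in $(0,\frac13]$, $(\frac13,\frac12]$, $(\frac12,\frac23]$ or $(\frac23,1]$, respectively.

We use five facts. The first three concern a bin with a pivot and follow from (3).

**(P1)** Removing a member leaves a safe multiset, so $e\le w_v$ for every member $v$. Replacing $v$ by a block of size at most $h_v-\Delta$ also leaves a safe multiset.

**(P2)** The sizes sum to at most 1 if the pivot counts as $\ell_x$. Every fraction in $[0,1]$ with denominator at most $K$ is at distance at least $4\Delta$ from $h_x$. So $\ell_x$ and $h_x$ lie on the same side of it. We use this tacitly when counting members.

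**(P3)** The pivot is not the last member. Otherwise $h_x$ would be within $\Delta$ of 1 minus the earlier sizes.

**(P4)** Let $\zeta$ be the minimum of $\frac13$ and the largest weight of a simple plan of capacity $\frac13$. A multiset of size at most $\frac1{3j}$ has weight at most $\zeta/j$. A big block has weight at most $1-\zeta$, since it can be added to such a plan. If the pivot is medium, then $e\le w_x-\zeta$, since the rest of $B$ can be added to such a plan.

**(P5)** Define the *slack* $d_g\ge0$ as 1 minus the largest weight of a safe multiset that contains $g$ and follows $g$. If $h_g\le1/j$, then $d_g\le1-jw_g$. If the pivot is the first member, then
$$r_xd_x\ge e.$$
Indeed, test $x$, complete $B$ on the low branch, and complete the best safe multiset on the high branch. This gives $p_x(1+e)+(1-p_x)(1-d_x)\le1$.

**A criterion.** Write $\langle a,b\rangle=(\sqrt a+\sqrt b)^2$. This function is increasing and concave. Let $a,b,d,r\ge0$ and $0\le\mu\le1$, and suppose that $rd\ge e$ and $d+je\le jA$. Then
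$$(1-\mu)A\le\langle a/j,\,b\rangle\quad\Longrightarrow\quad e-r(a+\mu d)\le b.\tag{4}$$
For the proof, assume $e>0$, so that $d>0$, and put $\xi=A-e>0$. Then
$$e-r(a+\mu d)\le(A-\xi)\Big(1-\mu-\frac a{j\xi}\Big).$$
This is at most 0 if $(1-\mu)A\le a/j$. Otherwise it is at most $\big(\sqrt{(1-\mu)A}-\sqrt{a/j}\big)^2\le b$, by the inequality of the means.

Each surcharge will be a minimum of *pieces* $a+\mu d_g$. When the pivot is first, it suffices to check the left side of (4) for each piece, with $b=\gamma-\Sigma$. When the bounds on $A$ and $\Sigma$ are piecewise linear in a parameter, concavity reduces this to the breakpoints.

**Shapes.** Call $B$ *loose* if it is safe, has a member of size at most $\frac16$, or has two small members whose sizes differ by at least $\Delta$. A loose bin has $e\le\zeta/2$. In the last case this holds because (P1) gives $e\le w_v$ and $e\le w_{v'}-w_v$, where $v$ is the smaller of the two.

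In any other bin, the small members exceed $\frac16$ and differ by less than $\Delta$. Not all members are small, since $h_x$ would then be within $2\Delta$ of $1/|B|$. Denoting members by their initials, the possible shapes are
$$\mathsf{HS},\quad\mathsf{BM},\quad\mathsf{BSS},\quad\mathsf{MMS},\quad\mathsf{MSS},\quad\mathsf{MSSS}.$$
We write $1-z$ for the weight of a big or huge member, $u,u'$ for medium weights, and $w,w'$ for small weights.

In $\mathsf{HS}$ and $\mathsf{BM}$ the pivot is first, by (P3). In $\mathsf{BM}$ we have $e=u-z$. So we may use $(j,A)=(2,\frac12-z)$ for a medium pivot and $(j,A)=(1,u)$ for a big pivot.

In $\mathsf{BSS}$ the pivot is also first. Otherwise $h_x$ would be within $2\Delta$ of $h$, $(1-h)/2$ or $1-2h$, where $h$ is the first size. Both small sizes are at most $\frac14$, since otherwise every size would be within $2\Delta$ of $\frac14$ or $\frac12$. Dropping a small member other than the pivot shows that $d_x+e$ is at most its weight. So we may use $(j,A)=(1,\min\{\zeta,\frac14\})$.

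#### Case I: $\zeta\le0.2$

Put $\nu=\zeta/30$. Small blocks of size above $\frac19$ have surcharge $\nu$. Other small blocks and huge blocks have surcharge 0. The remaining surcharges are as follows, with $d=d_g$.

| range | medium | big |
|---|---|---|
| $\zeta\le.14$ | $\min\{d,\ .008+d/2,\ .122\}$ | $\min\{3d/4,\ .016+d/2,\ .096\}$ |
| $\zeta>.14$ | $\min\{d,\ \kappa_{1/2}+d/2,\ \kappa_{1/5}+d/5,\ \kappa_0\}$ | $\min\{d,\ .079\}$ |

Here
$$\kappa_\mu=2\Big(\sqrt{(1-\mu)(\tfrac12-\zeta)}-\sqrt{.141}\Big)^2,$$
which is convex and decreasing in $\zeta$ on $[.14,.2]$. The triple $(\kappa_{1/2},\kappa_{1/5},\kappa_0)$ is at most $(.005,.053,.101)$ at $\zeta=.14$, and at most $(.0003,.027,.06)$ at $\zeta=.2$. Checking the ends of the two ranges gives three facts.

**(F1)** A medium block has full charge at most $\frac12+f$, where $f\le.008$ and $2f+\zeta+2\nu\le\gamma$. Take $f=.008$ or $f=\kappa_{1/2}$.

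**(F2)** A medium block has $\tau\le a+\mu(1-2u)$, where $\mu\le\frac12$ and $2a+(2\mu+.4)\zeta\le\gamma$. Take $(a,\mu)=(.008,\frac12)$ or $(\kappa_{1/5},\frac15)$.

**(F3)** A medium or big block has $\tau\le\min\{d,\ \gamma-.7\zeta\}$.

*1. No medium or big member.* If $B$ is loose, then $e+\Sigma\le\zeta/2+8\nu\le\gamma$. In $\mathsf{HS}$, $e+\Sigma\le\zeta+\nu\le\gamma$.

*2. Exactly one medium or big member.* If $B$ is loose, then $e+\Sigma\le\zeta/2+(\gamma-.7\zeta)+5\nu\le\gamma$. In $\mathsf{MSS}$ and $\mathsf{MSSS}$, the full charges sum to at most $.508+3(\zeta+\nu)<1.22$.

In $\mathsf{BSS}$ with a big pivot, $e+\Sigma\le\zeta+2\nu\le\gamma$. With a small pivot, (4) requires $\zeta\le\langle\nu,.124-\nu\rangle$ on $[0,.14]$ and $\zeta\le\langle\nu,.141-\nu\rangle$ on $[.14,.2]$. Both inequalities hold at $\zeta=0$. At $.14$ and $.2$, respectively, their right sides exceed $.171$ and $.2008$.

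*3. The shape $\mathsf{BM}$.* The piece $d$ satisfies (4) trivially. For a medium pivot and $\zeta>.14$, we have $A\le\frac12-\zeta$ and $\gamma-\Sigma\ge.141$. So (4) holds by the definition of $\kappa_\mu$.

In the remaining cases, bound $\Sigma$ by using that the other member has slack at most $z$ or $1-2u$. The table lists the breakpoints. For smaller $A$ the bound on $\Sigma$ is constant, so nothing more needs checking. The last column is rounded down.

| range, pivot | breakpoints $(A,\Sigma)$ | piece | $(1-\mu)A$ | $\langle a/j,\gamma-\Sigma\rangle$ |
|---|---|---|---|---|
| $\zeta\le.14$, medium | $(.5,0),(.436,.048),(.34,.096)$ | $.122$ | .5, .436, .34 | .512, .437, .358 |
| | | $.008+d/2$ | .25, .218, .17 | .283, .228, .172 |
| $\zeta\le.14$, big | $(.5,.008),(.386,.122)$ | $.096$ | .5, .386 | .593, .387 |
| | | $.016+d/2$ | .25, .193 | .344, .1931 |
| | | $3d/4$ | .125, .0965 | .212, .098 |
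| $\zeta>.14$, big | $(.5,.005),(.42,.085),(.38,.101)$ | $.079$ | .5, .42, .38 | .554, .4205, .391 |

*4. Any other bin with a big and a medium member.* These two form a safe multiset. By (F3), their weights plus the surcharge of the earlier one total at most 1.

Let $S$ be the remaining members. At most one of them exceeds $\frac19$. If $h(S)\le\frac16$, then $w(S)\le\zeta/2$. Otherwise, by (P2), $S$ contains the pivot and another member, and $h(S)<\frac16+\Delta$. Two copies of $S$, with one copy of a lightest member removed, then have size at most $\frac13$. So $w(S)\le2\zeta/3$.

The full charges therefore sum to at most $1+(\gamma-.7\zeta)+2\zeta/3+\nu=1+\gamma$.

*5. Two medium members.* Let $S$ be the remaining members. At most two of them exceed $\frac19$. If $w(S)\le\zeta$, then (F1) suffices. Otherwise $h(S)>\frac13$, so $S$ contains the pivot and another member.

Let $c<\frac13$ be the space left by the medium members. Put $y=1-u-u'$ and $\omega=\min\{y,\zeta\}$. Every simple plan of capacity $c$ has weight at most $\omega$. By (F2), the full charges of the medium members total at most
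$$1-y+2a+2\mu y\le1+2a-(1-2\mu)\omega.$$
By (F2) again, it suffices to show that $S$ contributes at most $\omega+.4\zeta$.

If $S$ has a member of size at most $\frac19$, the others fit in capacity $c$. The contribution is then at most $\omega+\zeta/3+2\nu=\omega+.4\zeta$.

Otherwise $S=\{x,v\}$, with $\frac13<h_x+h_v\le c+\Delta<\frac13+\Delta$. By (3), $v$ is later than $x$. Put $e'=w_x+w_v-\omega$.

- If $h_x\le\frac16$, then $2h_x\le\frac13-8\Delta\le c$. Use the plan $(\emptyset,x,\{v\},\{x\})$ and put $d'=\omega-2w_x$. Then $d'+2e'=2w_v-\omega\le\zeta$, because $w_v\le\omega$.
- If $h_x>\frac16$, then $h_v<\frac16$. Use the plan $(\emptyset,x,\{v\},\emptyset)$ and put $d'=\omega-w_x$. Then $d'+2e'\le2w_v\le\zeta$.

In both cases $d'\ge0$, and the plan gives $r_xd'\ge e'$. Since $\zeta/2\le\langle\nu/2,11\zeta/30\rangle$, (4) gives $e'-r_x\nu\le11\zeta/30$. So $S$ contributes $\omega+e'-r_x\nu+\nu\le\omega+.4\zeta$.

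#### Case II: $\zeta>0.2$

Let $\eta$ be the largest weight of a block of size at most $\frac14$, or 0 if there is none. Put $\tau_g=\min\{d_g/2,T_g\}$, with the following *caps* $T_g$.

| size | $\le\frac16$ | $(\frac16,\frac14]$ | $(\frac14,\frac13]$ | medium | big | huge |
|---|---|---|---|---|---|---|
| cap | 0 | .01 | .04 if $\eta\le.09$, else .01 | $T_M=.1-\zeta/4$ | $T_B=.168-\zeta/2$ | .025 |

Note that $T_M\le.05$ and $T_B\le.068$. By (P5), the full charge is at most $\frac12$ for a medium block and at most $.347$ for a small block. It is at most $.255$ for size at most $\frac14$, and at most $.21$ for size at most $\frac15$. This already settles every bin that consists of one medium and two small members.

*1. Loose bins.* The following table covers the possible sets of members that are not small.

| these members | none | huge | big | medium | big, medium | two medium |
|---|---|---|---|---|---|---|
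| bound on $\zeta/2$ plus their caps | .167 | .192 | .168 | .184 | .218 | .2 |
| most small members above $\frac16$ | 5 | 1 | 2 | 3 | 0 | 1 |

If no small member has cap $.04$, each column gives $e+\Sigma\le\gamma$.

Otherwise $\eta\le.09$, and the fifth column cannot occur. A loose bin that is not safe and has all sizes above $\frac14$ consists of one medium and two small members, and is settled. So we may assume $e\le.09$. In the first four columns, $\Sigma$ is at most $.13$, $.065$, $.118$ and $.13$.

In the last column, any further member has size at most $\frac1{12}$, so $e\le\zeta/4$. Hence $e+\Sigma\le\zeta/4+2T_M+.04\le.19$.

In steps 2–6 the pivot is first. The stated bounds give $e/2+\Sigma\le\gamma$, using $e\le A$. By (P5), this deals with the piece $d/2$, so we check only the cap.

*2. The shape $\mathsf{HS}$.* Here $e=w-z$. For a huge pivot, take $(j,A)=(1,\frac13)$ and $\Sigma\le.04$. We have $\frac13\le\langle.025,.18\rangle$.

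For a small pivot, let $j=4$ if $h_x\le\frac14$ and $j=3$ otherwise. Then $A=1/j-z$ and $\Sigma\le\min\{z/2,.025\}$. At the breakpoints $z=0$ and $z=.05$,
$$\tfrac14\le\langle\tfrac{.01}4,.22\rangle,\quad.2\le\langle\tfrac{.01}4,.195\rangle,\quad\tfrac13\le\langle\tfrac{.04}3,.22\rangle,\quad\tfrac13-.05\le\langle\tfrac{.04}3,.195\rangle.$$
There remains $j=3$ with cap $.01$. The huge member then has size below $\frac34$, so $z\ge\eta>.09$. We have $\frac13-.09\le\langle\frac{.01}3,.195\rangle$.

*3. The shape $\mathsf{BM}$.* For a medium pivot, $A\le\frac12-\zeta$ and $\Sigma\le T_B$. We need
$$\tfrac12-\zeta\le\langle.05-\zeta/8,\ .052+\zeta/2\rangle.$$
This is clear at $\zeta=\frac13$. At $\zeta=.2$ the right side exceeds $.3002$.

For a big pivot, $\Sigma\le.05$ and $e\le\frac12-\Sigma-z\le.3$. So we may assume $z\le.28$ and $e>0$. Put $T=.168-z/2$, so that $0<T\le T_B<z$. Since $r_x\ge e/z$,
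$$e+\Sigma-r_xT\le(.45-z)(1-T/z)+.05.$$
The right side is at most $\gamma$ exactly when $1.5z^2-.673z+.0756\ge0$. This quadratic has negative discriminant.

*4. The shape $\mathsf{BSS}$.* Here $A=\min\{\zeta,\frac14\}$. For a small pivot, $\gamma-\Sigma\ge.042+A/2$. The inequality $A\le\langle.01,.042+A/2\rangle$ holds at $A=0$ and at $A=\frac14$.

For a big pivot, $\Sigma\le.02$ and $e\le\frac12-\zeta$. This suffices if $\zeta\ge.3$. Otherwise $T_B\ge.018$, and $\frac14\le\langle.018,.2\rangle$.

*5. The shape $\mathsf{MMS}$, with a small pivot first.* Put $y=1-u-u'$. Then $e=w-y$ and $\Sigma\le y$, which suffices if $\zeta\le.22$. Otherwise $\Sigma\le2T_M\le.09$.

By (P1) and (P2), the lighter medium member can be replaced by a second copy of $x$. So $d_x\le1-2w-(1-y)/2$, and we may take $(j,A)=(2,\frac14-\frac34\Sigma)$. At $\Sigma=0$ and $\Sigma=.09$ we have $.25\le\langle.005,.22\rangle$ and $.1825\le\langle.005,.13\rangle$.

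*6. The shape $\mathsf{MMS}$, with a medium pivot first.* Let the other medium member have weight $u'$ and surcharge $\tau'\le\min\{T_M,\frac12-u'\}$. Then $\Sigma\le\tau'+.04$, and
$$d_x+2e\le2(u'+w)-1\le2(\zeta-\tau').$$
By (P4), also $d_x+2e\le1-2\zeta$. So we may take $j=2$ and $A=\min\{\zeta-\tau',\frac12-\zeta\}\le\frac14-\tau'/2$.

If $\zeta\le.29$, then $T_M\ge.0275$. At $\tau'=0$ and $\tau'=.05$ we have $.25\le\langle.01375,.18\rangle$ and $.225\le\langle.01375,.13\rangle$.

If $\zeta>.29$, then $A\le.21$, $\tau'\le.0275$ and $T_M\ge\frac1{60}$. We have $.21\le\langle\frac1{120},.1525\rangle$.

*7. The shape $\mathsf{MMS}$, with the pivot second.* The medium sizes differ by at least $\Delta$. Otherwise $h_x$ would be within $2\Delta$ of $h$, $(1-h)/2$ or $1-2h$, where $h$ is the first size.

By (P1), the weight $u$ of the smaller medium member therefore satisfies $2u+w\le1$. Let $\tau$ be the surcharge of the small member. Since $T_M\le.1-w/4$, the full charges sum to at most
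$$\tfrac12+\tfrac{1-w}2+T_M+w+\tau\le1.1+\tfrac w4+\min\{\tfrac{1-3w}2,.04\}<1.217.$$

*8. The shape $\mathsf{MSSS}$.* Some small size is at most $\frac29$, so all are at most $\frac14$. If one is at most $\frac15$, the full charges sum to at most $.5+.21+2(.255)=1.22$.

Otherwise let $v$ be a small member other than the pivot. Counting the pivot as $\ell_x$, the medium size is below $\frac25$, and its sum with $h_v$ is below $\frac35$. So two copies of the medium member and one of $v$ are safe. If the medium member is the pivot, this uses $h_x\le\frac25-4\Delta$.

Hence $u+w_v\le\frac58$, and the full charges sum to at most $\frac58+\frac12+.05+.03<1.22$. ∎

### 5.3 The Lower Bound

**Theorem 10.** $\rho^*>1.2079$.

*Proof.* A *stream* has parameters $(c,x_0,\varepsilon)$ and a fixed sequence of *light* and *heavy* items with independent labels. Item $i$ has size $x_{i-1}$ if it is light, and $c-x_{i-1}$ if it is heavy. We put $x_i=x_{i-1}+\varepsilon4^{-i}$ if the item is light and low, or heavy and high. Otherwise $x_i=x_{i-1}-\varepsilon4^{-i}$.

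Take a light item and a heavy item, and let $i$ be the earlier one. Their total size is at most $c-\frac23\varepsilon4^{-i}$ if $i$ is low. It is at least $c+\frac23\varepsilon4^{-i}$ if $i$ is high.

The input consists of two streams. The first has parameters $(\frac13,\frac2{15},10^{-3})$. Let $L_1$ be its length and put $\delta=10^{-4}4^{-L_1}$. The second has parameters $(1,\frac13+\delta,\delta)$. Its light sizes are $\frac13+\xi$ and its heavy sizes are $\frac23-\xi$, with $\frac23\delta<\xi<\frac43\delta$.

There are five types of item. Below, $J$ is a large integer.

| type | stream | size near | number$/J^2$ | $\Pr[\text{low}]$ | weight | $F$ if low | $F$ if high |
|---|---|---|---|---|---|---|---|
| 1 | first, light | 2/15 | 1027 | 3/5 | 8/145 | $.84+\frac{28}{145}$ | $.84+\frac{16}{145}$ |
| 2 | first, heavy | 1/5 | 1027 | 2/5 | 20/145 | $.84+\frac{28}{145}$ | $.84+\frac{20}{145}$ |
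| 3 | second, light | 1/3 | 3318 | 8/21 | .42 | 1.26 | .84 |
| 4 | second, light | 1/3 | 6656 | 46/91 | .385 | 1.225 | .77 |
| 5 | second, heavy | 2/3 | 7920 | 32/77 | .84 | 1.225 | .84 |

Types 1 and 2 arrive first, in $J$ rounds of equal composition. Then all items of type 3 arrive. Finally types 4 and 5 arrive in $J$ rounds of equal composition.

*The optimum.* In each stream, pair the low items of a round with the high items of the other type in the next round. For types 1 and 2 the expected numbers agree. For the other types,
$$7920\cdot\tfrac{32}{77}=6656\cdot\tfrac{45}{91},\qquad7920\cdot\tfrac{45}{77}=6656\cdot\tfrac{46}{91}+3318\cdot\tfrac8{21}.$$
So the high items of type 5 that remain can be paired with the low items of type 3.

In expectation there are $2\cdot1027J^2$ high items of type 3. Any two of them fit with a pair from the first stream, whose size is at most $\frac13-\frac{20}3\delta$. Only $O(J^{3/2})$ items are left over in expectation. Hence
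$$\mathbb E\,\mathrm{OPT}\le(7920+1027)J^2+O(J^{3/2}).$$

*The algorithm.* Put $F(\emptyset)=1$. For a nonempty bin, let $F$ be the table entry of its first item. In each row, the expected value of $F$ is 1. To apply Lemma 4 with $K=7$, we check that the weight of a bin is at most $F$.

A bin whose first item has type 3, 4 or 5 holds at most two items. It can hold a light item and a heavy item only if the first is low. The entries follow.

Now let the first item have type 1 or 2. Suppose that the bin holds an item of type 5, or two items of types 3 and 4. Then it holds nothing else from the second stream, and this part weighs at most $.84$. The remaining space is below $\frac13+\frac43\delta$. It holds at most two items, which are not both of type 2. It holds types 1 and 2 together only if the first item is low. This gives the entries in the table.

In the remaining case, the bin has no item of type 5 and at most one item of types 3 and 4. An item of type 1 or 2 weighs less than $.7$ times its size. So the bin weighs at most $.42+.7\cdot\frac23<.89$, which is below all four entries.

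The total weight exceeds $10807.2J^2$, and $10807.2/8947>1.20791$. All sizes have a common denominator $2^{O(J^2)}$, so we can take $J^2=\Theta(\log k)$. By Lemma 4, for small $c>0$ and large $k$, every algorithm with $c\log k$ bits has consistency at least $1.20791$. Theorem 1(a) now gives $\rho^*\ge1.20791$. ∎

Theorems 7, 8 and 10 together prove Theorem 1.

## 6 Applications & Extensions

### 6.1 Sublinear Advice

In advice complexity, the number of bits is measured against the number $n$ of items.

**Corollary 11.** *On inputs with $k\le2^{2^{o(n)}}$, $o(n)$ bits of advice suffice for ratio $\rho^*+\epsilon$. If $k\le2^{n^{O(1)}}$, then $O_\epsilon(\log n)$ bits suffice. Every ratio below $\rho^*$ requires $\Omega(n)$ bits, even for randomized algorithms and $k=2^{O(n)}$.*

*Proof.* The upper bounds are Theorem 1(a). For the lower bound, take $Q=1$ in the proof of Lemma 5, so that $n=sJ$. ∎

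This proves the conjecture of Boyar et al. [7] for all inputs of subexponential precision. The lower bound also applies to arbitrary real sizes, where it improves that of [17].

### 6.2 Longer Predictions and Wrong Predictions

With $O_\epsilon(\log k)$ bits, the prediction can give the thresholds exactly, and they can be added to every $V_t$. All blocks are then pure, so the rounded packing gives $\mathrm{LP}\le P$. The consistency becomes $1+\epsilon$. Hence the order $\log k$ in Theorem 1(b) is best possible.

With an arbitrary prediction, each item of the preprocessed sequence opens at most one bin, and each has size at least $1/K$. So PlanPacking has robustness $O(\epsilon^{-2})$, independently of $k$.

## 7 Conclusion

We showed that all prediction lengths well above $\log\log k$ and well below $\log k$ have the same optimal consistency. PlanPacking attains it up to $\epsilon$, and it lies between $1.2079$ and $1.22$.

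Three questions remain. The first is whether $\rho^*$ has a closed form. The second is whether the same constant is optimal for real sizes of unbounded precision, where even the order of magnitude of a distance can be hidden from the prediction. The third is how closely $\rho^*$ can be approached with short predictions that are learnable and that tolerate small errors.

## References

[1] S. Angelopoulos, C. Dürr, S. Jin, S. Kamali, M. Renault. Online computation with untrusted advice. ITCS, 2020.

[2] S. Angelopoulos, C. Dürr, S. Kamali, M. Renault, A. Rosén. Online bin packing with advice of small size. *Theory of Computing Systems*, 2018.

[3] S. Angelopoulos, S. Kamali, K. Shadkami. Online bin packing with predictions. IJCAI, 2022. arXiv:2102.03311.

[4] J. Balogh, J. Békési, G. Dósa, L. Epstein, A. Levin. A new and improved algorithm for online bin packing. ESA, 2018.

[5] J. Balogh, J. Békési, G. Dósa, L. Epstein, A. Levin. A new lower bound for classic online bin packing. *Algorithmica*, 2021.

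[6] J. Balogh, G. Dósa, L. Epstein, Ł. Jeż. Lower bounds on the performance of online algorithms for relaxed packing problems. arXiv:2201.05999, 2022.

[7] J. Boyar, S. Kamali, K. S. Larsen, A. López-Ortiz. Online bin packing with advice. *Algorithmica*, 2016. arXiv:1212.4016.

[8] J. Boyar, L. M. Favrholdt, S. Kamali, K. S. Larsen. Online bin covering with advice. arXiv:1905.00066, 2019.

[9] L. Chen, D. Ye, G. Zhang. An asymptotic competitive scheme for online bin packing. *Theoretical Computer Science*, 2015.

[10] W. Fernandez de la Vega, G. S. Lueker. Bin packing can be solved within $1+\epsilon$ in linear time. *Combinatorica*, 1981.

[11] P. C. Gilmore, R. E. Gomory. A linear programming approach to the cutting-stock problem. *Operations Research*, 1961.

[12] E. Günther, O. Maurer, N. Megow, A. Wiese. A new approach to online scheduling: approximating the optimal competitive ratio. SODA, 2013.

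[13] D. S. Johnson, A. Demers, J. D. Ullman, M. R. Garey, R. L. Graham. Worst-case performance bounds for simple one-dimensional packing algorithms. *SIAM Journal on Computing*, 1974.

[14] C. C. Lee, D. T. Lee. A simple on-line bin-packing algorithm. *Journal of the ACM*, 1985.

[15] T. Lykouris, S. Vassilvitskii. Competitive caching with machine learned advice. ICML, 2018.

[16] K. Martin. Tightening the online bin packing gap from both sides, and the limits of the current methods. arXiv:2610.32367, 2026.

[17] J. W. Mikkelsen. Randomization can be as helpful as a glimpse of the future in online computation. ICALP, 2016. arXiv:1511.05886.

[18] M. Renault, A. Rosén, R. van Stee. Online algorithms with advice for bin packing and scheduling problems. *Theoretical Computer Science*, 2015.

[19] A. Tarski. *A Decision Method for Elementary Algebra and Geometry*. University of California Press, 1951.
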